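\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Connectivity of superpositions of random graphs\\
without moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study unions of independent Bernoulli random graphs placed on uniformly
random subsets of $n$ vertices. With no assumption on their number, sizes or
densities, we prove that with high probability the union becomes $k$-connected
exactly when its minimum degree reaches $k$. In the same generality we give an
asymptotic formula for the probability of connectivity. This yields necessary
and sufficient conditions for the threshold of Ardickas and Bloznelis and for
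the limit law in its critical window. The hitting time theorem extends to
randomly placed copies of arbitrary graphs. For $k=1$ it holds whenever each
graph misses $\omega(\sqrt n)$ vertices, and this order is best possible.
\end{abstract}

\section{Introduction}

A \emph{layer} is a random graph on $[n]$ whose law is invariant under
permutations of $[n]$. Let $G_1,\dots,G_m$ be independent layers and let
$U_t=G_1\cup\dots\cup G_t$. A vertex $v$ is \emph{active} in $G_i$ if its degree
$d_i(v)$ in $G_i$ is positive. Let $Y_i$ be the number of active vertices, and put
\[
Z_i=n-Y_i,\qquad L=\ln n,\qquad
\lambda=L-\frac1n\sum_{i=1}^m\E Y_i,\qquad
\sigma=\frac1{n^2}\sum_{i=1}^m\E Y_i^2 .
\]
To generate a \emph{Bernoulli layer}, draw $(X_i,Q_i)$ from some law on
$\{0,\dots,n\}\times[0,1]$, choose a uniformly random set of $X_i$ vertices, and
join each pair in it independently with probability $Q_i$. For such a layer put
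\[
T_i=\E(Y_i\mid X_i,Q_i)=X_i\bigl(1-(1-Q_i)^{(X_i-1)_+}\bigr).
\]
Throughout, $0^0=1$, $(x)_r$ is the falling factorial, $\delta$ denotes minimum
degree, and $k$-connected means $k$-vertex-connected, with $k$ fixed. Limits are
as $n\to\infty$, and ``whp'' means with probability tending to one. The number
$m$ and all the laws may depend on $n$ arbitrarily.

\subsection{Previous results}

Ardickas and Bloznelis \cite{AB} proved, for Bernoulli layers, that
\begin{equation}\label{eq:old}
\PP(U_m\text{ is connected})\to
\begin{cases}1&\text{if }\lambda\to-\infty,\\
0&\text{if }\lambda\to+\infty.\end{cases}
\end{equation}
They assume that the average law of the pairs $(X_i,Q_i)$ converges to the law of
a pair $(X,Q)$ with $\E Q\mathbf 1_{\{X\ge2\}}>0$. They also assume that the
average of $\E T_i\ln(1+X_i)$ converges to the corresponding moment of the limit,
which must be finite. They show by example that the logarithm cannot simply be
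dropped. Under the same assumptions, Bloznelis, Marma and Vaicekauskas \cite{BMV}
obtained the limit $e^{-e^c}$ when $\lambda\to c$.

The most general results we know are those of Bloznelis \cite{B}. Let $Y_*$ be
$Y_i$ for a uniformly random index $i$. He extended both statements to arbitrary
layers with $n\ll m=O(n\ln n)$, $\liminf\PP(Y_*>0)>0$, and $Y_*\ln(1+Y_*)$
uniformly integrable. He also proved a zero--one law for $k$-connectivity.
Suppose that $a$ is the least positive degree occurring in the layers, that the
mean number of vertices of degree $a$ per layer is bounded away from zero, and
that $ja<k\le(j+1)a$. The threshold is then governed by $\lambda+j\ln(m/n)$,
provided $\E Y_*^{(j+1)a+1}=O(1)$. An earlier $k$-connectivity law for Bernoulli
layers \cite{ABV} assumes, among other things, that $\E X^kQ^{k-1}<\infty$.

Bergman and Leskel\"a \cite{BL} proved \eqref{eq:old} for cliques under a second
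moment condition. For cliques of one arbitrary common size $d$ they proved a
zero--one law with parameter $\ln n+m\ln(1-d/n)$. They also showed that in
general even the expected number of isolated vertices does not locate the
threshold. Hitting time theorems are known for the random graph process
\cite{BT} and for uniform hypergraphs of fixed edge size \cite{P}.

\subsection{New results}

Let $\mathcal H_k$ be the event that, for every $t\le m$, the graph $U_t$ is
$k$-connected if and only if $\delta(U_t)\ge k$.

\begin{theorem}[Hitting time]\label{t:hit}
For every $k\ge1$ there is $\eta=\eta(k)>0$ such that $\mathcal H_k$ holds whp in
each of the following cases.
\begin{itemize}
\item[(a)] The layers are Bernoulli layers.
\item[(b)] The layers are arbitrary and $\min_iZ_i\ge n^{1-\eta}$ whp.
\item[(c)] The layers are arbitrary, $k=1$, and $\min_iZ_i/\sqrt n\to\infty$ in
probability.
\end{itemize}
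\end{theorem}

The order $\sqrt n$ in (c) is best possible. Take two random matchings, each
missing $z\sim K\sqrt n$ vertices, with $K>0$ fixed. Their union has too few edges
to be connected. Yet it has no isolated vertex with probability
$\binom{n-z}{z}/\binom nz\to e^{-K^2}$.

For Bernoulli layers, let $J$ be the first index maximising $T_i$, and define the
random variables
\[
\rho=\prod_{i\ne J}\Bigl(1-\frac{T_i}n\Bigr),\qquad
\mu=n\prod_{i=1}^m\Bigl(1-\frac{T_i}n\Bigr),\qquad
\Phi=(1-\rho)^{\,n-X_J}\,e^{-\rho(X_J-T_J)} .
\]
Since $\mu=\rho(n-T_J)$, we have
\begin{equation}\label{eq:Phi}
(1-\mu)_+\le\Phi\le e^{-\mu}.
\end{equation}

\begin{theorem}[Probability of connectivity]\label{t:formula}
For Bernoulli layers, uniformly in $m$ and in the laws of the pairs $(X_i,Q_i)$,
\[
\PP(U_m\text{ is connected})=\E\Phi+o(1).
\]
In particular, $U_m$ is connected whp if and only if $\mu\to0$ in probability.
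\end{theorem}

One cannot replace $\Phi$ by $e^{-\mu}$. For two cliques of sizes $n-1$ and $n/2$
the probability of connectivity is $1/2$, and $\mu=1/2$.

\begin{theorem}[Range of validity of the threshold]\label{t:range}
Consider Bernoulli layers and put $\sigma'=n^{-2}\sum_i\E T_i^2$.
\begin{itemize}
\item[(a)] If $\lambda\to-\infty$, then $U_m$ is connected whp.
\item[(b)] If $\lambda\to c\in\mathbb R$, then
$\liminf\PP(U_m\text{ is connected})\ge e^{-e^c}$. The probability converges to
$e^{-e^c}$ if and only if $\sigma'\to0$.
\item[(c)] Suppose that for each $n$ all layers have one prescribed law, with
$\E T_1>0$, and let $m_0=nL/\E T_1$. Then $U_m$ is disconnected whp for every
sequence $m$ with $\lambda\to+\infty$ if and only if
\begin{equation}\label{eq:iff}
m_0\,\E T_1^2=O(n^2)\quad\text{and}\quad
\lim_{\eps\downarrow0}\limsup_{n\to\infty}m_0\,\PP\bigl(T_1>(1-\eps)n\bigr)=0 .
\end{equation}
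\end{itemize}
\end{theorem}

Section~\ref{s:range} gives examples, including layer sizes of infinite mean.

For the last result, let $\Pi_1,\Pi_2,\dots$ be independent Poisson variables with
$\E\Pi_d=\sum_i\PP(d_i(1)=d)$, and let $\Xi=\sum_{d\ge1}d\,\Pi_d$.

\begin{theorem}[Probability of $k$-connectivity]\label{t:k}
For arbitrary layers with $\sigma\to0$ and every fixed $k\ge1$,
\[
\PP(U_m\text{ is $k$-connected})=\exp\bigl(-n\PP(\Xi<k)\bigr)+o(1).
\]
\end{theorem}

For $k=1$ the right side is $\exp(-e^\lambda)+o(1)$. In the range $m=O(n\ln n)$,
the hypothesis follows from $\E Y_*^2=o(n/\ln n)$, which is implied by the
assumptions of each of \cite{AB,BMV,ABV,B}. In the $k$-connectivity setting of
\cite{B} one has $n\PP(\Xi<k)\asymp e^{\lambda}(m/n)^j$. So Theorem~\ref{t:k}
contains these threshold results, removes their higher moment conditions, and
gives the critical window for every $k$.

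\paragraph{Method.}
The papers above bound the expected number of separating sets of each size at
the threshold. For Theorem~\ref{t:hit}(a,b) we stop well before the threshold and
count only large separating sets. A form of the standard sprinkling argument then
shows that only vertices of bounded degree can be cut off, and these are handled
by estimates for two vertices at a time. Part (c) uses a cut estimate,
Lemma~\ref{l:cut}, in the spirit of those in \cite{AB,BL,B} but suited to almost
spanning layers. The scale $\sqrt n$ also appears in the work of Eberhard and
Garzoni \cite{EG} on two random permutations of given cycle types. The last step
in the proof of (c) parallels Savick\'y's result that three random copies of
graphs without isolated vertices have a connected union whp
\cite[Proposition~6.4]{S}. Our proofs do not rely on any of these results.

\section{Reductions}

All estimates are for sufficiently large $n$. Put
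\[
p_i=\PP(d_i(1)>0),\qquad w_i=\min\{-\ln(1-p_i),L\}\ge p_i,\qquad
W_t=\sum_{i\le t}w_i .
\]
We call $w_i$ the \emph{weight} of $G_i$. A layer has \emph{fixed type} if it is
a uniformly random relabelling of a deterministic graph. A $B(x,q)$ \emph{layer}
is a Bernoulli layer with deterministic parameters. For such a layer, with
$\theta=(1-q)^{(x-1)_+}$,
\begin{equation}\label{eq:theta}
1-p=1-\frac xn+\frac xn\,\theta\ge\max\Bigl\{1-\frac xn,\ \theta\Bigr\}.
\end{equation}

A limit statement that holds for every sequence of deterministic parameters holds
uniformly in them. Hence we may condition on the pairs $(X_i,Q_i)$, which gives
independent $B(x_i,q_i)$ layers. We may also condition on the isomorphism types,
which gives independent layers of fixed type. After conditioning, $p_i$ and $w_i$
refer to the conditional laws.

\begin{lemma}\label{l:basic}
Fix an integer $D\ge1$. For arbitrary independent layers and vertices $u\ne v$:
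\begin{enumerate}
\item[(1)] $\PP(uv\in G_i,\ d_i(u)\le D)\le Dp_i/(n-1)$.
\item[(2)] For $I\subset[m]$, the probability that $u$ is active in at most $2D$
of the layers indexed by $I$ is at most $4^{2D}\exp(-\frac34\sum_{i\in I}p_i)$.
\item[(3)] If $\sum_ip_i\le2L+1$, then whp, for all $t$, every vertex of degree
at most $D$ in $U_t$ is active in at most $2D$ of $G_1,\dots,G_t$.
\item[(4)] If $\sum_ip_i\ge2L$, then $\delta(U_m)>D$ whp.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), sum over $v$ and use symmetry. For (2), apply Markov's inequality to
$4^{-A}$, where $A$ counts the layers in $I$ in which $u$ is active. If the
conclusion of (3) fails, some edge $uv$ lies in three layers, in each of which $u$
has degree at most $D$. By (1) this has probability at most
$n^2(D(2L+1)/(n-1))^3=o(1)$. For (4), stop when $\sum p_i$ first reaches $2L$, and
combine (3) with (2) and a union bound over $u$.
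\end{proof}

In proving Theorem~\ref{t:hit} we may assume that
\begin{equation}\label{eq:total}
2L\le\sum_{i=1}^mp_i\le2L+1 .
\end{equation}
If the sum is smaller, append layers consisting of one random edge. If it is
larger, stop when it first reaches $2L$. At that time the minimum degree is at
least $k$ whp. So $\mathcal H_k$ for the stopped process gives $k$-connectivity
then and at all later times.

\begin{lemma}\label{l:cont}
Assume \eqref{eq:total}. Let $t_0\in[m]$ be deterministic, and let
$B\subset[n]$ be determined by $G_1,\dots,G_{t_0}$. Consider the conditions
\begin{itemize}
\item[(i)] $U_{t_0-1}$ has an isolated vertex;
\item[(ii)] for every $S\subset[n]$ with $|S|<k$, the vertices outside $B\cup S$
lie in one component of $U_{t_0}-S$;
\item[(iii)] $|B|\le n^{1/3}$, and $B$ spans no edge of $U_{t_0}$.
\end{itemize}
The probability that (i)--(iii) hold and $\mathcal H_k$ fails is $o(1)$.
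\end{lemma}

\begin{proof}
Condition on $G_1,\dots,G_{t_0}$ satisfying (i)--(iii). For $u\in B$ and $i>t_0$,
call $(u,i)$ \emph{bad} if, in $G_i$, the vertex $u$ has a neighbour in $B$ and
fewer than $k$ neighbours outside $B$. Given $d_i(u)=d\ge1$, the neighbours of $u$
in random order form a uniform sample without replacement from
$[n]\setminus\{u\}$. If $(u,i)$ is bad, one of the first $\min\{d,k\}$ of them lies
in $B$. So the expected number of bad pairs is at most
$k|B|^2\sum_ip_i/(n-1)=o(1)$.

Suppose there is no bad pair and $\delta(U_t)\ge k$. Then $t\ge t_0$ by (i). In
$U_t$, a vertex $u\in B$ either has no neighbour in $B$, or has one in some layer
$G_i$ with $t_0<i\le t$. In both cases it has at least $k$ neighbours outside $B$.
If $|S|<k$, one of them is outside $S$, so $U_t-S$ is connected by (ii).
Conversely, a $k$-connected graph always has minimum degree at least $k$.
\end{proof}

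\section{Estimates for one layer}

A vertex set is \emph{closed} in a graph if no edge leaves it.

\begin{lemma}\label{l:cut}
Consider a layer of fixed type on $N$ vertices, of which $\phi N$ are isolated.
Let $f$ be the probability that a given set of $r\le aN$ vertices is closed, where
$0<a\le1/2$. Then
\begin{align}
f&\le\bigl(\phi+ae^a(1-\phi)\bigr)^{r/2},\label{eq:cut1}\\
f&\le\bigl(\phi^2+3a(1-\phi^2)\bigr)^{r/2}\qquad\text{if }a\le1/5.\label{eq:cut2}
\end{align}
\end{lemma}

\begin{proof}
Take $\gamma=1$ for \eqref{eq:cut1} and $\gamma=2$ for \eqref{eq:cut2}. Put
$\beta=\gamma ae^{\gamma a}$. Then $\beta<1$, and $\beta\le3a$ in the second case.
The function $\psi(\phi)=(\beta+(1-\beta)\phi^\gamma)^{1/2}$ is increasing. It
satisfies $\psi^2\ge\beta$ and $\psi(b\phi)\le b^{\gamma/2}\psi(\phi)$ for $b\ge1$.
With $a$ fixed, we prove $f\le\psi(\phi)^r$ for all graphs with $aN\ge r$, by
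induction on $r$. The case $r=0$ is trivial.

Write $\psi=\psi(\phi)$. Regard the graph as fixed and the $r$-set $A$ as
uniformly random. Reveal a first element of $A$, and let $s$ be the size of its
component. For $A$ to be closed we need $s\le r$, and $A$ must contain this
component, which has conditional probability at most $a^{s-1}$. Given this, the
rest of $A$ is a uniform $(r-s)$-set in the graph with the component deleted.
Also $r-s\le a(N-s)$, so the induction hypothesis applies.

If $s=1$, the deletion does not increase the fraction of isolated vertices. So
$A$ is closed with conditional probability at most $\psi^{r-1}$. If $s\ge2$, the
fraction is multiplied by $N/(N-s)$, and $(N/(N-s))^{r-s}\le e^{as}$. The
conditional probability is then at most
\[
a^{s-1}e^{\gamma as/2}\psi^{r-s}\le(\beta/\gamma)^{s/2}\psi^{r-s}
\le(\beta/\gamma)\psi^{r-2}.
\]
Thus $f\le\psi^{r-2}\bigl(\phi\psi+(1-\phi)\beta/\gamma\bigr)$, and it remains to
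bound the bracket by $\psi^2$. For $\gamma=1$ use $\psi\le1$. For $\gamma=2$ use
$1-\phi\le1-\phi^2$ and
$\phi\psi\le(\phi^2+\psi^2)/2=\phi^2+\beta(1-\phi^2)/2$.
\end{proof}

\begin{lemma}\label{l:pair}
Fix an integer $D\ge1$ and $\eta>0$, and put $\Lambda=n^{3\eta}$. Let $G$ be a
$B(x,q)$ layer, or a layer of fixed type with $w\le\eta L$. For $n\ge n_0(D,\eta)$
and $u\ne v$,
\begin{align}
\PP\bigl(d(u),d(v)\le D,\ d(u)+d(v)>0\bigr)&\le\Lambda pe^{-2w},\label{eq:A}\\
\PP\bigl(d(u),d(v)\le D,\ uv\in G\bigr)&\le\Lambda pe^{-2w}/n,\label{eq:B}\\
\PP\bigl(d(u)=d(v)=0\bigr)&\le e^{-2w}(1+\Lambda p/n).\label{eq:C}
\end{align}
\end{lemma}

\begin{proof}
The left sides of \eqref{eq:A} and \eqref{eq:B} are at most $2p$ and $Dp/(n-1)$.
This suffices if $w\le\eta L$. Otherwise $G$ is a $B(x,q)$ layer with $p>1/2$, so
$x>n/2$. Put $\beta=\PP(\mathrm{Bin}(x-2,q)\le D)$. According to which of $u,v$ lie
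in the chosen $x$-set, the two left sides are at most $(1-x/n+\beta)^2$ and
$q\beta^2$. By \eqref{eq:theta}, $e^{-w}\ge\max\{1-x/n,\theta,1/n\}$.

If $qx\ge4L$, then $\beta\le2^De^{-q(x-2)/2}=O(n^{-2})$. If $qx<4L$, then
$q\le8L/n$ and $\beta=O(L^D\theta)$. In both cases $\beta=O(L^De^{-w})$ and
$q\beta^2=O(L^{2D+1}e^{-2w}/n)$. This proves \eqref{eq:A} and \eqref{eq:B}.

The left side of \eqref{eq:C} is $(1-p)^2$ plus the covariance of the indicators
that $u$ and $v$ are active. For every layer of fixed type this covariance is
nonpositive. For a $B(x,q)$ layer it is zero if $x\le1$, and otherwise equals
\[
\frac{(x)_2}{(n)_2}\bigl((1-\theta)^2+q(1-q)^{2x-3}\bigr)
-\frac{x^2}{n^2}(1-\theta)^2\le\frac{(x)_2}{(n)_2}\,q(1-q)^{2x-4}.
\]
The last expression is the probability that $uv$ is an isolated edge, and
\eqref{eq:B} bounds it.
\end{proof}

\begin{lemma}\label{l:conc}
Suppose that each layer is a $B(x_i,q_i)$ layer or has fixed type.
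\begin{enumerate}
\item[(1)] If $\mu_t=n\prod_{i\le t}(1-p_i)\ge1$, then
$\PP(\delta(U_t)\ge1)\le1/\mu_t+o(1)$.
\item[(2)] If $\E Z_i\ge1$, then $\xi_i=Z_i/\E Z_i$ satisfies
$\Var\xi_i\le p_i(1/\E Z_i+n^{-1/2})$.
\item[(3)] If $\E Z_i\ge n^{1/3}$ for all $i\in I$ and $\sum_{i\in I}p_i=O(L)$,
then whp $\xi_i\ge1/2$ for all $i\in I$, and $\prod_{i\in I}\xi_i\to1$ in
probability.
\end{enumerate}
\end{lemma}

\begin{proof}
If $1-p_i\ge1/n$, two given vertices are both isolated in $G_i$ with probability
at most $(1-p_i)^2(1+p_in^{-1/2})$. For fixed types this is immediate, and
otherwise it is \eqref{eq:C} with $\eta=1/6$. This gives (2).

In (1) we have $1-p_i\ge1/n$ for $i\le t$ and $\sum_{i\le t}p_i\le L$. So the
number $N$ of isolated vertices of $U_t$ has mean $\mu_t$ and satisfies
$\E(N)_2\le\mu_t^2\exp(Ln^{-1/2})$. Apply Chebyshev's inequality.

In (3) we have $\sum_I\Var\xi_i=o(1)$, and therefore
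$\Var\prod_I\xi_i=\prod_I(1+\Var\xi_i)-1=o(1)$. Apply Chebyshev's inequality again.
\end{proof}

We also need an elementary inequality. For integers $1\le z_i\le n$ and
$0\le r\le n$,
\begin{equation}\label{eq:fall}
1-r^3\sum_i\frac{n-z_i}{nz_i}\le
\prod_i\frac{(z_i)_r}{(n)_r}\Bigl(\frac n{z_i}\Bigr)^r\le1 .
\end{equation}
It follows from $\frac{z-j}{n-j}=\frac zn\bigl(1-\frac{j(n-z)}{z(n-j)}\bigr)$ and
$\frac j{n-j}\le\frac{j(j+1)}n$ for $0\le j<n$. If $r>z_i$ for some $i$, the term
$j=z_i$ shows that the left side of \eqref{eq:fall} is nonpositive.

\section{Components that survive vertex deletions}

Fix $k$ and put $\alpha=10^{-4}/k$. In this section $S$ ranges over vertex sets
with $|S|<k$. For fixed $\gamma>0$, call a random graph $F$ on $[n]$
\emph{$\gamma$-good} if whp, for every $S$, some component of $F-S$ contains all
but at most $n^{1-\gamma}$ vertices of $F-S$. We call this component the
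\emph{giant}.

\begin{lemma}\label{l:absorb}
Let $F,F'$ be independent random graphs, where $F$ is $\gamma$-good and has a
permutation invariant law. Put $R=\lceil(k+1)/\gamma\rceil$. Then whp, for every
$S$, every $v\notin S$ of degree at least $R+k$ in $F'$ has an $F'$-neighbour in
the giant of $F-S$.
\end{lemma}

\begin{proof}
Condition on $F'$. Fix $S$, $v$, and $R$ neighbours of $v$ outside $S$. Given that
$F-S$ has a giant, and given its size, the set of vertices it misses is a uniform
subset of $[n]\setminus S$. This set contains the $R$ chosen vertices with
probability at most $(2n^{-\gamma})^R=O(n^{-k-1})$. There are $O(n^k)$ pairs
$(S,v)$.
\end{proof}

\begin{lemma}\label{l:light}
Consider independent layers of fixed type, each of weight at most $\alpha L$, with
total weight in $[L/4,L]$. Their union $F$ is $\alpha$-good.
\end{lemma}

\begin{proof}
Deleting one vertex can destroy a layer, for example a star. We first show that no
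set $S$ damages much of the total weight.

Let layer $i$ have $y_i$ active vertices and $z_i\ge n^{1-\alpha}$ isolated ones.
Before the random relabelling, let each active vertex point to one of its
neighbours. Say that $v$ \emph{spoils} the layer if more than
$\min\{y_i,z_i\}/(2k)$ pointers start or end at $v$. There are $y_i$ pointers, so at
most $4kn^\alpha$ vertices spoil the layer.

Fix $v$, let $I_i$ indicate that $v$ spoils layer $i$, and put $M_v=\sum_iw_iI_i$.
Then
\[
M_v(M_v-\alpha L)\le\sum_{i\ne j}w_iw_jI_iI_j ,
\]
and the right side has mean at most $(4kn^{\alpha-1}L)^2$. Hence
$\PP(M_v>2\alpha L)=O(n^{2\alpha-2})$, and whp $M_v\le2\alpha L$ for all $v$.

If no vertex of $S$ spoils layer $i$, then at least $y_i-\min\{y_i,z_i\}/2$ pointers
avoid $S$. With $\phi=e^{-w_i}$, the fraction of isolated vertices in $G_i-S$ is
then at most
\[
\phi+\tfrac12\min\{\phi,1-\phi\}\le\phi^{1/3}=e^{-w_i/3}.
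\]
(By concavity, it is enough to check the inequality at $\phi=0,\frac12,1$.) Let
$\mathcal E_S$ be the event that the layers for which this fraction is at most
$e^{-w_i/3}$ have total weight at least $L/5$. Since $1/4-2k\alpha>1/5$, whp
$\mathcal E_S$ holds for all $S$.

Now fix $S$ and condition on the isomorphism types of the graphs $G_i-S$. These
determine $\mathcal E_S$; suppose that it holds. The graphs $G_i-S$ are now
independent layers of fixed type on $N=n-|S|$ vertices. Let
$n^{1-\alpha}\le r\le N/2$, and put
\[
a=r/N,\qquad b=ae^a,\qquad g(x)=-\ln\bigl(b+(1-b)e^{-x}\bigr).
\]
The function $g$ is increasing and concave, and $g(0)=0$. As $n^{-\alpha}\le a\le1/2$,
\[
e^{-g(\alpha L)}\le b+(1-b)a\le\min\{2a,\,0.92\}\le a^{1/20}.
\]
Concavity gives $g(w_i/3)\ge w_ig(\alpha L)/(3\alpha L)$. By \eqref{eq:cut1}, a
given $r$-set is therefore closed in $F-S$ with probability at most
\[
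\exp\Bigl(-\frac r2\cdot\frac{g(\alpha L)}{15\alpha}\Bigr)
\le a^{r/(600\alpha)}\le a^{16r}.
\]
We have $\binom Nra^{16r}\le(ea^{15})^r\le2^{-r}$. Summing over $r$ and $S$ shows
that whp no $F-S$ has a closed set with size in $[n^{1-\alpha},N/2]$.

In that case each component of size at most $N/2$ has fewer than $n^{1-\alpha}$
vertices. So does their union, since otherwise some of them would form a closed set
with size in $[n^{1-\alpha},2n^{1-\alpha}]$. The remaining vertices form one
component.
\end{proof}

\begin{lemma}\label{l:heavy}
Let $F$ be a $B(x,q)$ layer of weight at least $\alpha L/2$, and put
$R=\lceil16(k+2)/\alpha\rceil$. Then $F$ is $(\alpha/10)$-good. Moreover whp, for
every $S$, every $v\notin S$ of degree at least $R+k$ in $F$ lies in the giant of
$F-S$.
\end{lemma}

\begin{proof}
By \eqref{eq:theta}, $n-x\le n^{1-\alpha/2}$ and $\theta\le n^{-\alpha/2}$. Since
$\theta\ge e^{-2qx}$ when $q\le1/2$, it follows that $qx\ge\alpha L/4$.

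Condition on the chosen $x$-set $V$. We count pairs $(S,A)$, where $S\subset V$ and
$A$ is a component of $F[V]-S$ of size $r\le x/2$. By choosing a spanning tree of
$A$, their expected number is at most
\[
n^k\binom xrr^{r-2}q^{r-1}e^{-qrx/3}
\le n^kq^{-1}\bigl(eqx\,e^{-qx/3}\bigr)^r\le n^{k+1-\alpha r/16}.
\]
The sum over $r\ge R$ is $o(1)$. So whp, for every $S$, each vertex $v\notin S$ of
degree at least $R+k$ lies in a component of $F-S$ with more than $x/2$ vertices.
There is at most one such component.

The expected number of vertices of $V$ with degree below $R+k$ is at most
$x2^{R+k}e^{-q(x-1)/2}=O(n^{1-\alpha/8})$. Markov's inequality and the bound on
$n-x$ finish the proof.
\end{proof}

\section{Proof of Theorem~\ref{t:hit}}

We condition so that the layers are $B(x_i,q_i)$ layers in case (a), and have fixed
type in cases (b) and (c). We then assume \eqref{eq:total} and verify the conditions
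of Lemma~\ref{l:cont}.

\subsection*{Cases (a) and (b)}

In case (b) we have $w_i\le\eta L$, where $\eta\le\alpha/2$ will be chosen below.
Let $t_0$ be the first $t$ with $W_t\ge0.9L$. Then $\mu_{t_0-1}\ge n^{0.1}$, so
condition (i) holds whp by Lemma~\ref{l:conc}(1).

\medskip\noindent\emph{Condition (ii).}
We show that there is an integer $D=D(k)$, not depending on $\eta$, such that (ii)
holds whp for
\[
B=\{v:\ v\text{ has degree at most $D$ in }U_{t_0}\}.
\]

Suppose first that $w_i\le\alpha L/2$ for all $i\le t_0$. This is always so in case
(b). Split the first $t_0$ layers into two groups, each with total weight in
$[L/3,2L/3]$, and let $F,F'$ be their unions. Both are $\alpha$-good. In case (b)
this is Lemma~\ref{l:light}. In case (a), Lemma~\ref{l:conc}(3) shows that whp the
realised weights $-\ln(Z_i/n)$ are at most $\alpha L$ and have a sum in $[L/4,L]$ in
each group. So Lemma~\ref{l:light} applies after conditioning on the isomorphism
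types.

Apply Lemma~\ref{l:absorb} to $(F,F')$ and to $(F',F)$. A vertex outside $B$ has
degree greater than $D/2$ in $F$ or in $F'$. So for large $D$, whp for every $S$,
each vertex outside $B\cup S$ has a neighbour in the giant of $F-S$ or in that of
$F'-S$. The two giants intersect, and (ii) follows.

Otherwise we are in case (a), and one of the first $t_0$ layers has weight greater
than $\alpha L/2$. Call it $F$, and let $F'$ be the union of the other $t_0-1$ layers.
Vertices of large degree in $F$ lie in the giant of $F-S$ by Lemma~\ref{l:heavy}.
Vertices of large degree in $F'$ have a neighbour in it by Lemma~\ref{l:absorb}.
Again (ii) follows for a large enough $D$.

\medskip\noindent\emph{Condition (iii).}
Now fix $\eta=\min\{\alpha/2,\,1/(1000D)\}$. Put $\Lambda=n^{3\eta}$ and $P=2L+1$.
Let $B'$ be the set of vertices that have degree at most $D$ in each of
$G_1,\dots,G_{t_0}$ and are active in at most $2D$ of them. By
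Lemma~\ref{l:basic}(3), $B\subset B'$ whp.

If distinct $u,v$ lie in $B'$, there are at most $4D$ of these layers in which $u$ or
$v$ is active. Sum over the possible sets of such layers, using \eqref{eq:A} for them
and \eqref{eq:C} for the others. This gives
\[
\PP(u,v\in B')\le e^{-2W_{t_0}}e^{\Lambda P/n}(1+\Lambda P)^{4D}
\le n^{-1.8+0.012+o(1)}\le n^{-7/4}.
\]
If $uv$ is also an edge, sum in addition over a layer containing it, and use
\eqref{eq:B} for that layer. This gives
\[
\PP(u,v\in B',\ uv\in U_{t_0})\le n^{-7/4}\Lambda P/n=o(n^{-2}).
\]
Thus $\E(|B'|)_2\le n^{1/4}$, and the expected number of edges in $B'$ is $o(1)$.
So (iii) holds whp, and Lemma~\ref{l:cont} proves (a) and (b).

\subsection*{Case (c)}

We may assume that every layer has $z_i\ge K\sqrt n$ isolated vertices, where
$K\to\infty$ and $K\le L$. Then $w_i\le w_*:=L/2-\ln K$. Fix $M>1$, and let $t_0$ be
the first $t$ with $\mu_t\le M$. Let $B$ be the set of isolated vertices of
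$U_{t_0}$. Condition (i) holds with probability at least $1-1/M-o(1)$, by
Lemma~\ref{l:conc}(1). Condition (iii) holds whp, since $\E|B|\le M$. As $M$ is
arbitrary, it suffices to show that (ii) holds whp.

If (ii) fails, then $U_{t_0}$ has a closed set of size at most $n/2$ that is not
contained in $B$. Let $E_r$ be the expected number of closed $r$-sets, and write
$a=r/n$. Below, $i$ ranges over $[t_0]$. Put $h=\ln(K^2/M)$. Then $h\to\infty$,
$h\le w_*$, and
\[
2w_*+h\le W_{t_0}\le3L/2\le4w_* .
\]

\medskip\noindent\emph{Fixed $r$.}
By convexity, $\sum_i(e^{2w_i}-1)\le(W_{t_0}/w_*)e^{2w_*}\le4n/K^2$. So
\eqref{eq:cut2} gives
\[
E_r\le\frac{\mu_{t_0}^r}{r!}\,e^{6r^2/K^2}.
\]
Since $(n-z_i)/z_i=e^{w_i}-1$, inequality \eqref{eq:fall} shows that the expected
number of $r$-subsets of $B$ is $(1+o(1))\mu_{t_0}^r/r!$. All these subsets are
closed. Hence the expected number of closed $r$-sets not contained in $B$ is $o(1)$.

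\medskip\noindent\emph{The range $10M\le r\le a_0n$, where $a_0=10^{-4}$.}
The function $g(w)=-\frac12\ln(3a+(1-3a)e^{-2w})$ is increasing and concave, and
$g(0)=0$. On the polytope $\{0\le w_i\le w_*,\ \sum_iw_i=2w_*+h\}$, the sum
$\sum_ig(w_i)$ is minimised at an extreme point. Together with monotonicity, this gives
$\sum_ig(w_i)\ge2g(w_*)+g(h)$ for our weights. By \eqref{eq:cut2},
\[
E_r^{1/r}\le\frac ea\Bigl(3a+\frac{K^2}n\Bigr)\Bigl(\sqrt{3a}+\frac M{K^2}\Bigr)
=e\Bigl(3\sqrt{3a}+\frac Mr+\frac{3M}{K^2}+K^2\sqrt{\frac3{rn}}\Bigr)\le\frac12 .
\]

\medskip\noindent\emph{The range $a_0n<r\le n/2$.}
Since $1-ae^a>1/6$, inequality \eqref{eq:cut1} gives
$E_r\le\binom nr\exp(-r\sum_ip_i/12)$. If $\sum_ip_i\ge C:=12/a_0$, the sum of the
$E_r$ over this range is at most $(2/e)^n$.

Suppose instead that $\sum_ip_i<C$. Since $w_i\le(1+w_i)p_i$, the layers with
$w_i\le\sqrt h$ have total weight at most $C(1+\sqrt h)<h$. The other layers have
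total weight greater than $2w_*$, so there are at least three of them. Each has
$z_i\le ne^{-\sqrt h}=o(n)$ isolated vertices.

Take one such layer, with component sizes $s_1,s_2,\dots$. Put
$\tau=\sqrt{a/(1-a)}\le1$ and $H(a)=-a\ln a-(1-a)\ln(1-a)$. The number of closed
$r$-sets in this layer is at most
\[
\tau^{-r}\prod_j(1+\tau^{s_j})\le\tau^{-r}2^{z_i}(1+\tau^2)^{n/2}
=e^{nH(a)/2+o(n)} .
\]
Since $\binom nr=e^{nH(a)+o(n)}$, three such layers give
$E_r\le e^{-nH(a_0)/2+o(n)}$. Again the sum over the range is $o(1)$.

\medskip
For each fixed $R\ge10M$, the three ranges show that (ii) fails with probability at
most $\sum_{r\ge R}2^{-r}+o(1)$. Letting $R\to\infty$ completes the proof. \qed

\section{Proof of Theorem~\ref{t:formula}}

We may assume that the parameters are deterministic and that $J=1$. Let $N$ be the
number of isolated vertices of $U_m$, so that $\E N=\mu$. By
Theorem~\ref{t:hit}(a), it suffices to prove $\PP(N=0)=\Phi+o(1)$.

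Passing to a subsequence, assume that $\mu\to\mu_\infty\in[0,\infty]$ and
$\rho\to\rho_\infty\in[0,1]$. If $\mu_\infty=0$, both sides tend to $1$, by Markov's
inequality and \eqref{eq:Phi}. If $\mu_\infty=\infty$, both tend to $0$, by
Lemma~\ref{l:conc}(1) and \eqref{eq:Phi}.

Let $0<\mu_\infty<\infty$. Then $\sum_ip_i\le L+O(1)$. For $i\ge2$ we have
$(1-p_i)^2\ge(1-p_i)(1-p_1)\ge\mu/n$. Thus Lemma~\ref{l:conc}(3) applies to
$I=\{2,\dots,m\}$. It shows that $\hat\rho=\prod_{i\ge2}(Z_i/n)$ satisfies
$\hat\rho/\rho\to1$ in probability, and that whp
\[
\eps:=\sum_{i\ge2}\frac{Y_i}{nZ_i}\le2n^{-1/3}\sum_{i\ge2}\frac{Y_i}n .
\]
Hence $\eps\to0$ in probability. By inclusion--exclusion,
\[
\PP(N=0\mid Z_1,\dots,Z_m)=\sum_{r=0}^{Z_1}(-1)^r\binom{Z_1}r
\prod_{i\ge2}\frac{(Z_i)_r}{(n)_r}.
\]
By \eqref{eq:fall}, this differs from $(1-\hat\rho)^{Z_1}$ by at most
$\eps\sum_rr^3(Z_1\hat\rho)^r/r!$. Also
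\[
|(1-\hat\rho)^{Z_1}-(1-\rho)^{Z_1}|\le Z_1\rho\,|\hat\rho/\rho-1| .
\]
Both $Z_1\hat\rho$ and $Z_1\rho$ have mean $\mu=O(1)$, so both errors tend to zero
in probability. By bounded convergence,
\[
\PP(N=0)=\E(1-\rho)^{Z_1}+o(1).
\]

If $\rho_\infty=0$, then $\E Z_1=\mu/\rho\to\infty$. Lemma~\ref{l:conc}(2) gives
$\rho Z_1\to\mu_\infty$ in probability. So $\E(1-\rho)^{Z_1}$ and $\Phi$ both tend
to $e^{-\mu_\infty}$.

Suppose $\rho_\infty>0$, and let $x,q,\theta$ be the parameters of the first layer.
Then $\E Z_1=n-x+x\theta$ is bounded, and we may assume that $x\theta\to\nu<\infty$.
Write $Z_1=n-x+Z'$, where $Z'$ counts the isolated vertices within the chosen
$x$-set. Then $Z'$ converges in law to a Poisson variable of mean $\nu$. For $\nu=0$
this is Markov's inequality. For $\nu>0$ we have $q=O(L/n)$, and so
$\E(Z')_r=(x)_r\theta^r(1-q)^{-\binom r2}\to\nu^r$ for every $r$. Therefore
\[
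\E(1-\rho)^{Z_1}=(1-\rho)^{n-x}e^{-\rho x\theta}+o(1)=\Phi+o(1).
\]
The last assertion of the theorem follows from \eqref{eq:Phi}. \qed

\section{Proof of Theorem~\ref{t:range}, and examples}\label{s:range}

Put $\pi_i=T_i/n$ and $\Sigma=\sum_i\pi_i$. Then $\E\Sigma=L-\lambda$ and
$\Var\Sigma\le\sigma'\le\E\Sigma$. Independence and the inequality
$\sqrt{1-x}\le1-x/2-x^2/8$ give
\begin{equation}\label{eq:mom}
\E\mu\le e^\lambda,\qquad\E\sqrt\mu\le e^{\lambda/2-\sigma'/8}.
\end{equation}
On the event $\max_i\pi_i\le1-\eps$ we have
\begin{equation}\label{eq:log}
L-\Sigma-\eps^{-1}\sum_i\pi_i^2\le\ln\mu\le L-\Sigma .
\end{equation}

\noindent\emph{Part (a).} This follows from Theorem~\ref{t:formula} and
\eqref{eq:mom}.

\medskip\noindent\emph{Part (b).}
Here $\Sigma\to\infty$ in probability, so $\rho\le e^{1-\Sigma}\to0$ in probability.
Also $\mu$ is tight. Theorem~\ref{t:formula} therefore gives
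$\PP(U_m\text{ is connected})=\E e^{-\mu}+o(1)$. The lower bound follows from
Jensen's inequality and \eqref{eq:mom}.

Put $b=e^c$. If $\sigma'\to0$, then \eqref{eq:log} with $\eps=1/2$ shows that
$\mu\to b$ in probability, so $\E e^{-\mu}\to e^{-b}$.

Conversely, suppose that $\E e^{-\mu}\to e^{-b}$. The function
$f(x)=e^{-x}-e^{-b}+e^{-b}(x-b)$ is strictly convex, with minimum $f(b)=0$. By
\eqref{eq:mom}, $\limsup\E f(\mu)\le0$. Hence $\mu\to b$ in probability, and
$\liminf\E\sqrt\mu\ge e^{c/2}$. The second inequality in \eqref{eq:mom} now forces
$\sigma'\to0$.

\medskip\noindent\emph{Part (c).}
Here $\lambda=L(1-m/m_0)$. Put $\sigma_0=m_0\E\pi_1^2$. Assume \eqref{eq:iff} and
$\lambda\to+\infty$. Then $m\le m_0$ and $\sigma'=O(1)$. So both $L-\Sigma-\lambda$
and $\sum_i\pi_i^2$ are tight. By \eqref{eq:iff}, we can make
$\limsup\PP(\max_i\pi_i>1-\eps)$ arbitrarily small by taking $\eps$ small. Hence
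\eqref{eq:log} gives $\mu\to\infty$ in probability, and $\E\Phi\to0$.

For the converse, note that one more layer decreases $\lambda$ by at most $1$. So
for any $\omega\to\infty$ with $\omega\le L/3$, we can choose $m$ with
$\omega\le\lambda\le\omega+1$. This $m$ satisfies $m\ge m_0/2$.

If $\sigma_0\to\infty$ along a subsequence, take $\omega=\min\{L/3,\sigma_0/16\}$
along it. Then $\E\sqrt\mu\to0$ by \eqref{eq:mom}, so $U_m$ is connected whp along
the subsequence.

If $\sigma_0=O(1)$ but the second condition in \eqref{eq:iff} fails, there are
$\beta>0$ and $\eps_n\to0$ with $m_0\PP(\pi_1>1-\eps_n)\ge\beta$ along a subsequence.
Take $\omega=\min\{L/3,\frac12\ln(1/\eps_n)\}$ along it. With probability at least
$1-e^{-\beta/2}$, some $\pi_i$ exceeds $1-\eps_n$, and then
$\mu\le\eps_ne^{L-\Sigma+1}$. This bound tends to zero in probability, because
$L-\Sigma-\lambda$ is tight. So $\E\Phi\ge1-e^{-\beta/2}-o(1)$ along the
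subsequence. \qed

\paragraph{Examples.}
Let the layers be cliques whose sizes are distributed as $\min\{X,n\}$, for a fixed
variable $X$ with $\PP(X\ge2)>0$. Note that
$\E T_1^2\le2\sum_{j\le n}j\,\PP(X\ge j)$.
\begin{enumerate}
\item Suppose $\E X<\infty$, so that $m_0\asymp n\ln n$. Then \eqref{eq:old} holds
for all sequences $m$ if and only if
\[
\PP(X\ge n)=o\bigl(1/(n\ln n)\bigr).
\]
Necessity follows from the second condition in \eqref{eq:iff}. Conversely, this tail
bound gives $\sigma_0\to0$, which implies \eqref{eq:iff} and also the limit
$e^{-e^c}$. The condition is strictly weaker than $\E X\ln(1+X)<\infty$, as the tail
$\PP(X\ge n)\sim1/(n\ln^2n)$ shows.

\item Suppose $\PP(X\ge n)\sim1/(n\ln n)$. Then $\E X=\infty$, but
$\E T_1\sim\ln\ln n$ and $\sigma_0=O(1/\ln\ln n)$. So \eqref{eq:old} and the limit
$e^{-e^c}$ still hold, with the threshold at $m\sim n\ln n/\ln\ln n$.

\item Suppose $\PP(X\ge n)\sim1/n$ and $m\sim tn$. The probability of connectivity
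tends to $1-e^{-t}$ for $0<t<1$, and to $1$ for $t>1$. Indeed,
$\lambda=(1-t+o(1))L$, which settles $t>1$. For $t<1$, some layer is the complete
graph with probability $1-e^{-t}+o(1)$. Off this event, \eqref{eq:log} gives
$\mu\to\infty$ in probability, because $\sigma'=O(1)$ and
$m\PP((1-\eps)n<X<n)\to t\eps/(1-\eps)$.
\end{enumerate}

\section{Proof of Theorem~\ref{t:k}}

Since $\PP(\max_iY_i>n/2)\le4\sigma\to0$, Theorem~\ref{t:hit}(b) applies. It remains
to estimate $\PP(\delta(U_m)\ge k)$. In this section we do not condition on the
layers. Put $\zeta=n\PP(\Xi<k)$ and $\sigma_i=\E Y_i^2/n^2\ge p_i^2$. Let $N_k$ be
the number of vertices $v$ with $\sum_id_i(v)<k$.

Fix $r$. We work in the commutative algebra
$\mathbb R[s_1,\dots,s_r]/(s_1^k,\dots,s_r^k)$, normed by the sum of the absolute
values of the coefficients. This norm is submultiplicative. Put
\[
g_i=\E\Bigl(\prod_{v=1}^rs_v^{d_i(v)}-1\Bigr),\qquad
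h_i=\E\sum_{v=1}^r\bigl(s_v^{d_i(v)}-1\bigr).
\]
The expressions under the two expectations agree unless at least two of the vertices
$1,\dots,r$ are active in $G_i$. That event has probability at most $r^2\sigma_i$,
so $\|g_i-h_i\|=O(\sigma_i)$. Also $\|g_i\|\le2rp_i=o(1)$, uniformly in $i$. Hence
$\|\log(1+g_i)-h_i\|=O(\sigma_i)$, and
\[
\prod_i(1+g_i)=\exp\Bigl(\sum_ih_i\Bigr)e^{\Delta},\qquad\|\Delta\|=O(\sigma).
\]
The norm of the left side is the probability that all of $1,\dots,r$ are counted by
$N_k$. The element $\exp(\sum_ih_i)$ is the product of the truncated generating
functions of $\Xi$ in the variables $s_1,\dots,s_r$, so its norm is $\PP(\Xi<k)^r$.
The ratio of these two norms lies between $e^{-\|\Delta\|}$ and $e^{\|\Delta\|}$.
Thus
\[
\E(N_k)_r=(1+o(1))\zeta^r .
\]
Pass to a subsequence on which $\zeta$ converges in $[0,\infty]$. The method of
moments, or Chebyshev's inequality if $\zeta\to\infty$, gives
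$\PP(N_k=0)=e^{-\zeta}+o(1)$.

Clearly $\delta(U_m)\ge k$ implies $N_k=0$. It remains to show that
$\PP(N_k=0,\ \delta(U_m)<k)\to0$. Put $P=\sum_ip_i$. If $P\le L/2$, then
$\zeta\ge ne^{-P}\to\infty$, so $N_k>0$ whp. If $P\ge2L$, then $\delta(U_m)\ge k$ whp
by Lemma~\ref{l:basic}(4).

Suppose $L/2<P<2L$. A vertex $u$ of degree less than $k$ that is not counted by $N_k$
has an edge $uv$ lying in two layers. By Lemma~\ref{l:basic}(3), we may assume that
$u$ is active in at most $2k$ of the other layers. By Lemma~\ref{l:basic}(1) and (2),
the expected number of such configurations is at most
\[
n^2\Bigl(\frac{kP}{n-1}\Bigr)^24^{2k}e^{-\frac34(P-2)}=o(1).
\]
This completes the proof. \qed

\end{document}
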